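# A short proof of the central limit theorem for branching random walks in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshida proved that, for a supercritical branching random walk in an i.i.d. space-time environment on $\mathbb Z^d$, $d\ge3$, an explicit second moment condition is equivalent both to $L^2$ convergence of the normalized population and to a central limit theorem in $L^2$. We give a short, self-contained proof of the full equivalence. We derive one identity from the law of total variance and apply it to three test functions: a constant, the indicator of a point, and $f(\cdot/\sqrt T)$. The same identity gives short proofs of Yoshida's overlap bound and of Nakashima's almost sure central limit theorem.

## 1. The model and the theorem

Let $(q_{t,x})_{t\ge0,\,x\in\mathbb Z^d}$ be i.i.d. random probability measures on $\{0,1,2,\dots\}$. Given these, let $K^\nu_{t,x}$ and $X^\nu_{t,x}$, for $t\ge 0$, $x\in\mathbb Z^d$ and $\nu\ge1$, be mutually independent. Here $K^\nu_{t,x}$ has law $q_{t,x}$, and $X^\nu_{t,x}$ is a uniformly chosen neighbour of $x$.

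Start with one particle at the origin. The $\nu$-th particle at $(t,x)$ jumps to $X^\nu_{t,x}$ and is replaced there by $K^\nu_{t,x}$ children. The occupation numbers are therefore
$$
N_{0,y}=\mathbf 1\{y=0\},\qquad 
N_{t+1,y}=\sum_x\sum_{\nu=1}^{N_{t,x}}K^\nu_{t,x}\,\mathbf 1\{X^\nu_{t,x}=y\}.
$$
Note that $N_{t,x}=0$ for $|x|>t$. We write $\mathbb P$ and $\mathbb E$ for probability and expectation over all the randomness. Let $\mathcal F_t$ be generated by the variables $q,K,X$ with time index less than $t$.

Put
$$
m_{t,x}=\sum_k k\,q_{t,x}(k),\quad m^{(2)}_{t,x}=\sum_k k^2q_{t,x}(k),\quad m=\mathbb E\,m_{t,x},\quad m^{(2)}=\mathbb E\,m^{(2)}_{t,x}.
$$
For bounded $h:\mathbb Z^d\to\mathbb R$, put
$$
W_{t,x}=m^{-t}N_{t,x},\qquad W_t(h)=\sum_xW_{t,x}\,h(x),\qquad W_t=W_t(1).
$$
By (1) below, $W_t$ is a nonnegative martingale. Let $W_\infty$ be its almost sure limit.

Let $(S_n)$ be simple random walk started at $0$, and let $\pi_d$ be the probability that it ever returns to $0$. Let $\gamma$ be the centred Gaussian law on $\mathbb R^d$ whose covariance is $1/d$ times the identity.

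**Theorem** (Yoshida [11, Theorem 1.1]; Theorem 1.2.1 in the arXiv version). *Suppose that $m>1$, $m^{(2)}<\infty$ and $d\ge3$. The following are equivalent.*

**(a)** $\mathbb E[m_{t,x}^2]/m^2<1/\pi_d$.

**(b)** $W_T\to W_\infty$ *in* $L^2$.

**(c)** $\sum_xW_{T,x}\,f(x/\sqrt T)\to W_\infty\int f\,d\gamma$ *in $L^2$, for every bounded continuous $f:\mathbb R^d\to\mathbb R$.*

## 2. Earlier work and what is new

Birkner, Geiger and Kersting [3] showed that $W_\infty$ is nontrivial under (a). The simplest earlier proof of the full Theorem that I know of is Yoshida's. It has four stages.

1. Following Birkner [2], it derives a recursion for the two-point function $\mathbb E[N_{t,x}N_{t,y}]$.
2. It solves the recursion by a Feynman–Kac formula for two walks, weighted exponentially by their number of collisions.
3. It transforms that formula by a change of starting points, a logarithmic time cutoff, a reduction to uniformly continuous $f$, and a time reversal.
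4. It applies a central limit theorem for the weighted pair of walks, quoted from Comets [4].

Nagahata and Yoshida [8] use a similar scheme for linear systems. Nakashima [9] proved almost sure convergence in (c) under (a). He uses a Feynman–Kac formula for pairs of walks with genealogical labels, and quotes (a)$\Rightarrow$(b) from [11]. Heil, Nakashima and Yoshida [5] extended diffusivity to the whole regular growth phase $\mathbb P(W_\infty>0)>0$, which we do not treat.

For directed polymers, Lacoin [6] gave a very short proof of diffusivity using the Harris–FKG inequality. It does not address the $L^2$ threshold, and its key inequality is false for the present model. That inequality would bound the $L^1$ fluctuation of $W_t(h)$, for $0\le h\le1$, by that of $W_t$. But if every particle has exactly two children, then $W_t\equiv1$, while $W_1(h)$ is in general random.

**What is new** is the proof in Section 3, which removes all four stages above. It uses no two-point function and no pair of walks, and it treats every bounded continuous $f$ directly. Beyond conditioning and dominated convergence, it uses three textbook facts:

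- A square-integrable martingale converges in $L^2$ if and only if it is bounded in $L^2$.
- For $d\ge3$ we have $\pi_d<1$, and the expected number of returns of $S$ to $0$ is $\pi_d/(1-\pi_d)$.
- $S_n/\sqrt n$ converges in law to $\gamma$.

The individual devices are familiar. Splitting the noise into an environmental part and a branching part is standard; see [10] for a model of this type. Green function criteria for $L^2$ boundedness are classical for linear systems [7, Chapter IX]. Step 3 rests on the principle that late noise is small and early noise is forgotten under diffusive scaling, which also underlies [1] and [6].

## 3. Proof of the Theorem

Write $p_n(x)=\mathbb P(S_n=x)$ and $Ph(x)=\mathbb E\,h(x+S_1)$. Set
$$
\sigma^2=\operatorname{Var}\Big(\frac{m_{t,x}}m\Big)=\frac{\mathbb E[m_{t,x}^2]}{m^2}-1,\qquad \beta=\frac{m^{(2)}}{m^2}.
$$
Both are finite, since $m_{t,x}^2\le m^{(2)}_{t,x}$.

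**Lemma.** *For every bounded $h$, the variables $W_t(h)$ are square integrable, and*
$$
\mathbb E[W_{t+1}(h)\mid\mathcal F_t]=W_t(Ph),\tag{1}
$$
$$
\mathbb E[W_T(h)^2]=\big(P^Th(0)\big)^2+\sum_{t=0}^{T-1}\Big[A_t(P^{T-t}h)+B_t(P^{T-t-1}h)\Big],\tag{2}
$$
*where the functionals $A_t$ and $B_t$ satisfy*
$$
A_t(g)=\sigma^2\sum_{|x|\le t}\mathbb E[W_{t,x}^2]\,g(x)^2,\qquad 
0\le B_t(g)\le\beta m^{-t}\sum_{|x|\le t+1}p_{t+1}(x)\,g(x)^2.\tag{3}
$$

*Proof.* Let $\mathcal G_t$ be generated by $\mathcal F_t$ and $(q_{t,x})_{x\in\mathbb Z^d}$. Given $\mathcal G_t$,
$$
W_{t+1}(h)=m^{-t-1}\sum_x\sum_{\nu=1}^{N_{t,x}}K^\nu_{t,x}\,h(X^\nu_{t,x})
$$
is a finite sum of independent terms. Bounding the variance of each term by its second moment, we see that the conditional mean $Z$ and conditional variance $V$ of this sum satisfy
$$
Z=\sum_x\frac{m_{t,x}}m\,W_{t,x}\,Ph(x),\qquad 
V\le m^{-t}\sum_x\frac{m^{(2)}_{t,x}}{m^2}\,W_{t,x}\,P(h^2)(x).
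$$

The $q_{t,x}$, $x\in\mathbb Z^d$, are independent of each other and of $\mathcal F_t$. So, given $\mathcal F_t$, the variable $Z$ has mean $W_t(Ph)$ and variance $\sigma^2\sum_xW_{t,x}^2\,(Ph(x))^2$. This proves (1), and hence $\mathbb E\,W_t(h)=P^th(0)$.

Define $B_t(h)=\mathbb E\,V$. Then $0\le B_t(h)\le\beta m^{-t}P^{t+1}(h^2)(0)$, which is the bound in (3). Moreover,
$$
\mathbb E[W_{t+1}(h)^2]=\mathbb E[Z^2]+\mathbb E\,V=\mathbb E[W_t(Ph)^2]+A_t(Ph)+B_t(h).
$$
Since $W_0(h)=h(0)$, induction gives square integrability and (2). $\square$

Put $I_t=\sum_x\mathbb E[W_{t,x}^2]$, which is finite for each $t$. We now apply (2) three times.

### Step 1. The constant function

Taking $h=1$ gives
$$
\mathbb E[W_T^2]=1+\sum_{t<T}\big[\sigma^2I_t+B_t(1)\big],\qquad 0\le B_t(1)\le\beta m^{-t}.
$$
Since $m>1$ and $W_t$ is a martingale,
$$
\text{(b)}\iff\sum_{t\ge0}\sigma^2I_t<\infty.\tag{4}
$$

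### Step 2. Indicators of points: (a)$\iff$(b)

Let $r_n=p_{2n}(0)$. By symmetry of the walk, for every $x$,
$$
\sum_y\big(P^n\mathbf 1_{\{y\}}(x)\big)^2=\sum_yp_n(y-x)^2=r_n.
$$
Take $h=\mathbf 1_{\{y\}}$ in (2) and sum over $y$. By (3), this gives
$$
I_T=c_T+\sigma^2\sum_{t<T}I_t\,r_{T-t},\qquad\text{where}\quad r_T\le c_T\le r_T+\beta\sum_{t<T}m^{-t}r_{T-t-1}.\tag{5}
$$

We have $r_0=1$, and $\sum_{n\ge1}r_n=\pi_d/(1-\pi_d)$ is the expected number of returns. Therefore $c=\sum_{T\ge0}c_T$ satisfies $1\le c<\infty$. Also, (a) says that $(1+\sigma^2)\pi_d<1$, which is the same as
$$
\kappa:=\sigma^2\sum_{n\ge1}r_n=\frac{\sigma^2\pi_d}{1-\pi_d}<1.
$$

Suppose $\kappa<1$, and let $J_n=\sum_{T\le n}I_T$. Summing (5) over $T\le n$ gives $J_n\le c+\kappa J_n$. Thus $J_n\le c/(1-\kappa)$ for all $n$, and (b) follows from (4).

Conversely, suppose (b). If $\sigma=0$, then $\kappa=0$. Otherwise $J=\sum_{T\ge0}I_T$ is finite by (4). Summing (5) over all $T$ gives $J=c+\kappa J>\kappa J$, so $\kappa<1$.

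### Step 3. Rescaled functions: (b)$\iff$(c)

Statement (b) is the case $f=1$ of (c). Conversely, assume (b). Then (c) holds for constants, so by linearity we may assume $\int f\,d\gamma=0$. Put $f_T(x)=f(x/\sqrt T)$. We must show that $\mathbb E[W_T(f_T)^2]\to0$.

For fixed $s$ and $x$, the ordinary central limit theorem gives
$$
P^{T-s}f_T(x)=\mathbb E\,f\Big(\frac{x+S_{T-s}}{\sqrt T}\Big)\longrightarrow0\qquad(T\to\infty).
$$
Take $h=f_T$ in (2). The first term tends to $0$. So does the $t$-th summand for each fixed $t$, because the sums in (3) are finite and their coefficients do not depend on $T$. For every $T>t$, that summand is at most
$$
\|f\|_\infty^2\,\big(\sigma^2I_t+\beta m^{-t}\big),
$$
which is summable in $t$ by (4). Dominated convergence gives $\mathbb E[W_T(f_T)^2]\to0$.

This completes the proof of the Theorem. $\blacksquare$

## 4. Two further consequences

This section is not needed for the Theorem. It shows that (2) and (5) also give two other known results. Assume the hypotheses of the Theorem and condition (a). We use Doob's $L^2$ inequality and the standard bound $r_n\le C(1+n)^{-d/2}$. Constants $C$ may change from line to line, but never depend on a time variable.

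**Proposition 1** (Yoshida [11, Proposition 1.3]). *We have $I_T\le C(1+T)^{-d/2}$. Consequently, the variables $T^{d/2}\sum_x(W_{T,x}/W_T)^2$ are tight under $\mathbb P(\,\cdot\mid W_\infty>0)$.*

The proof in [11] uses a heat kernel bound obtained from an isoperimetric inequality. We instead split the convolution in (5), much as Nakashima [9] does for the collision times of two walks.

*Proof.* Let $w_t=(1+t)^{d/2}$ and $M_n=\max_{t\le n}w_tI_t$. Since $w_T\le w_{t+1}w_{T-t-1}$ for $t<T$, the bound on $c_T$ in (5) gives
$$
w_Tc_T\le C+C\sum_{t\ge0}m^{-t}w_{t+1}\le C.
$$
Choose $\lambda\in(0,1)$ with $\kappa'=\kappa\lambda^{-d/2}<1$. For $T\le n$, split the sum $\sigma^2\sum_{t<T}w_TI_tr_{T-t}$ into two parts.

- If $1+t\ge\lambda(1+T)$, then $w_TI_t\le\lambda^{-d/2}M_n$. These terms contribute at most $\kappa'M_n$.
- Otherwise $T-t>(1-\lambda)(1+T)$, so $w_Tr_{T-t}\le C$. These terms contribute at most $C\sum_{t\ge0}\sigma^2I_t<\infty$.

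By (5), $M_n\le C+\kappa'M_n$, so $M_n$ is bounded. By (b), $\mathbb E\,W_\infty=1$, so $\mathbb P(W_\infty>0)>0$. Tightness follows from Markov's inequality and $W_T\to W_\infty$. $\square$

**Proposition 2** (Nakashima [9]). *Almost surely, $W_t(f_t)\to W_\infty\int f\,d\gamma$ for all bounded continuous $f$.*

*Proof.* First let $f$ be Lipschitz with compact support, and put $h_T=f_T-P^Tf_T(0)$. If $|x|\le s\le T$, then $|x+S_{T-s}-S_T|\le2s$. Therefore
$$
|P^{T-s}h_T(x)|=\big|\mathbb E[f_T(x+S_{T-s})-f_T(S_T)]\big|\le C\min(1,s/\sqrt T).
$$
By (1), the process $\big(W_t(P^{T-t}h_T)\big)_{0\le t\le T}$ is a martingale. Doob's inequality, (2), (3) and Proposition 1 give
$$
\mathbb E\max_{t\le T}W_t(P^{T-t}h_T)^2\le4\,\mathbb E[W_T(h_T)^2]\le C\sum_{s\ge1}s^{-3/2}\min(1,s^2/T)\le CT^{-1/4}.
$$
This bound is summable along $T=k^5$, so the maximum tends to $0$ almost surely along that sequence.

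Now let $T=T(t)$ be the least fifth power with $T\ge t$. Almost surely, as $t\to\infty$,
$$
W_t(P^{T-t}f_T)=W_t(P^{T-t}h_T)+W_t\cdot P^Tf_T(0)\longrightarrow W_\infty\int f\,d\gamma.
$$
Since $T/t\to1$ and $f$ is Lipschitz with compact support,
$$
\|P^{T-t}f_T-f_t\|_\infty\le\operatorname{Lip}(f)\sqrt{\frac{T-t}T}+\sup_{z\in\mathbb R^d}\big|f\big(z\sqrt{t/T}\big)-f(z)\big|\longrightarrow0.
$$
As $\sup_tW_t<\infty$ almost surely, the claim follows for this $f$.

Apply this to a countable family of such functions that is uniformly dense in $C_0(\mathbb R^d)$. Almost surely, the measures $\sum_xW_{t,x}\,\delta_{x/\sqrt t}$ then converge vaguely to $W_\infty\gamma$. Their total masses converge to $W_\infty$, so they converge weakly. $\square$
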